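# Chaos in the Semiquantal Sp(6) Model and the Two Signs of the Dynamical Pauli Effect

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the semiquantal dynamics of the Sp(6) fermion model, for which chaos and its enhancement by the Pauli effect have been inferred from computed Poincaré sections. We prove that the model has horseshoes whenever pairing is present and the spherical state is a saddle, a condition given by one explicit inequality. We then show that the Pauli effect does not always enhance chaos. Just above the Pauli threshold it creates horseshoes at couplings for which the model without Pauli factors is linear. At weak pairing it lowers the topological entropy by the asymptotically exact factor $\sqrt{1-n/2\Omega}$.

PACS: 05.45.-a, 21.60.Fw, 24.60.Lz, 03.65.Sq

## I. INTRODUCTION

The influence of a quantum effect on chaotic motion can be studied without taking a classical limit. In the semiquantal approach [1] one restricts the time-dependent variational principle to coherent states. The result is a Hamiltonian flow that retains the leading quantum correlations, including the exclusion principle.

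Lee, Zhang and Wu [2] applied this approach to the Sp(6) fermion dynamical symmetry model [3], with $n$ valence nucleons and pair degeneracy $\Omega$. From Poincaré sections at selected parameters they concluded that chaos appears when the dynamical symmetry is broken, and that the Pauli effect strengthens it for $n>2\Omega/3$. They left open whether the Pauli effect always enhances chaos.

The closest other work is also numerical as far as chaos is concerned. Houle and Henley [4], following Nakamura and collaborators, studied a cluster of three classical spins which, as we shall see, is the Sp(6) model at mid-shell. Drożdż et al. [5] observed that antisymmetrization can either induce or remove chaos in a different problem, the scattering of wave packets. We know of no proof of chaos in the Sp(6) model, and of no quantitative law for its Pauli effect.

In this paper we prove three results.

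1. There are horseshoes at all energies just above the spherical state, throughout the parameter region where that state is a saddle.
2. For a range of couplings and $n$ slightly above $2\Omega/3$, the Pauli-blocked state is a saddle-focus with transverse homoclinic orbits. This range includes a coupling at which the model without Pauli factors has zero entropy.
3. At weak pairing, the ratio of the topological entropies with and without Pauli factors tends to $\sqrt{1-n/2\Omega}$.

The third result answers the question of Ref. [2] in the negative, with topological entropy as the measure of chaos. The general mechanisms we use are known: shadowing of homoclinic loops [6,7], linear scattering along a loop [8], Devaney's theorem [9], and the entropy theories of Katok and Yomdin [10–12]. The new steps are the nonperturbative verification of transversality in this model and the entropy asymptotics.

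In Sec. II the model is written in spin variables. Sec. III proves the first result and Sec. IV the other two. Sec. V is a summary, and three technical arguments are given in the appendices.

## II. SPIN PARAMETERIZATION OF THE QUANTUM PHASE SPACE

### A. The Hamiltonian function with and without Pauli factors

We start from the semiquantal equations of Ref. [2]. They involve three complex variables with $|S_i|\le1$ and $\sum_i|S_i|^2=3n/2\Omega$, and read $i(\Omega/3)\dot S_i=\partial\langle\hat H\rangle/\partial S_i^*$. Up to a function of $n$,

$$
\langle\hat H\rangle=\Omega\Big[\frac{b_2(1-2\Omega)}3+\frac{2G_0(\Omega-3)}9\Big]\sum_{i<j}|S_iS_j|^2+\frac{2G_0\Omega^2}9\sum_{i<j}\sqrt{(1-|S_i|^2)(1-|S_j|^2)}\,\mathrm{Re}\,S_iS_j^*. \tag{1}
$$

Here $G_0$ and $b_2$ are the pairing and quadrupole strengths. Put

$$\nu=n/2\Omega\in(0,1),\qquad m=2\nu-1,\qquad z_i=2|S_i|^2-1,\qquad \varphi_i=-\arg S_i .$$

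Then $M=\sum_i z_i=3m$ is conserved. The equations become $\dot\varphi_i=\partial H/\partial z_i$ and $\dot z_i=-\partial H/\partial\varphi_i$, where $H=6\langle\hat H\rangle/\Omega$ is, up to a function of $M$,

$$
H=-\frac U2\sum_i z_i^2-J\sum_{i<j}\rho(z_i)\rho(z_j)\cos(\varphi_i-\varphi_j),\qquad \rho(z)=\sqrt{1-z^2}. \tag{2}
$$

The constants are

$$
J=-\frac{\Omega G_0}3,\qquad U=D-J,\qquad D=-\frac{(2\Omega-1)b_2}2-G_0 .
$$

We assume attractive pairing, $J>0$.

The Pauli constraint $|S_i|\le1$ comes from the square roots in Eq. (1). We define the *Pauli-free model* by replacing them with 1. It is given by Eq. (2) with $\rho(z)=\sqrt{2(1+z)}$. We write $h_F(\nu)$ and $h_B(\nu)$ for the topological entropies of the fermion and Pauli-free flows on the set $M=3m$.

The *reduced flow* is obtained by factoring out the common phase, and has two degrees of freedom. Functions of $M$ in the Hamiltonian only rotate this phase.

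For fermions, introduce the unit vectors $\mathbf s_i=(\rho(z_i)\cos\varphi_i,\rho(z_i)\sin\varphi_i,z_i)$. Let $\mathbf L=\sum_i\mathbf s_i$ and $\mathbf e=(0,0,1)$. Again up to a function of $M$,

$$
H=-\frac J2|\mathbf L|^2-\frac D2\sum_i z_i^2,\qquad \dot{\mathbf s}_i=\mathbf s_i\times(J\mathbf L+Dz_i\mathbf e). \tag{3}
$$

At $m=0$ this is the cluster of Ref. [4], with anisotropy $D/J$.

### B. Axially symmetric motions

In the spin calculations we choose the time unit so that $J=1$. The set $\Sigma=\{\mathbf s_1=\mathbf s_2\}$ of axial shapes is invariant [4]. On it put

$$\mathbf a=\mathbf s_1,\quad \mathbf b=\mathbf s_3,\quad u=z_1=m+y,\quad v=z_3=m-2y,\quad c=\mathbf a\cdot\mathbf b .$$

Then

$$\dot{\mathbf a}=\mathbf a\times\mathbf b+Du\,\mathbf a\times\mathbf e,\qquad \dot{\mathbf b}=2\,\mathbf b\times\mathbf a+Dv\,\mathbf b\times\mathbf e,$$

so $\dot y=\mathbf e\cdot(\mathbf a\times\mathbf b)$. Energy conservation and the Gram determinant give

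$$
c+\kappa y^2=\text{const},\qquad \dot y^2=1-c^2-u^2-v^2+2cuv,\qquad \kappa=\tfrac32D. \tag{4}
$$

Variations along an orbit in $\Sigma$ split into parts that are even and odd under $1\leftrightarrow2$. The even part is tangent to $\Sigma$. The odd part $\mathbf d=\delta\mathbf s_1-\delta\mathbf s_2$ obeys

$$
\dot{\mathbf d}=\mathbf d\times(\mathbf L+Du\,\mathbf e)+D(\mathbf d\cdot\mathbf e)\,\mathbf a\times\mathbf e,\qquad \mathbf d\cdot\mathbf a=0. \tag{5}
$$

## III. DYNAMICAL SYMMETRY BREAKING AND CHAOTIC MOTION

### A. Homoclinic orbits of the spherical state

The spherical state $\mathbf s_1=\mathbf s_2=\mathbf s_3$ is an equilibrium of the reduced flow, with energy $E_S$. Let $r^2=1-m^2=4\nu(1-\nu)$. Use the coordinates $P_i=z_i-m$ and $\varphi_i$, with $\sum P_i=\sum\varphi_i=0$. The quadratic part of Eq. (2) is

$$
H_2=-\tfrac12(D-3J/r^2)|P|^2+\tfrac32Jr^2|\varphi|^2 .
$$

The state is therefore a saddle exactly when

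$$
4\nu(1-\nu)D>3J. \tag{6}
$$

Assume this, and set $\lambda^2=3J(Dr^2-3J)$. The vectors $X,Y=\frac12(P\mp3Jr^2\varphi/\lambda)$ satisfy, to linear order,

$$
\dot X=\lambda X,\qquad \dot Y=-\lambda Y,\qquad P=X+Y,\qquad H_2=-2(D-3J/r^2)\,X\cdot Y. \tag{7}
$$

With $J=1$, Eq. (6) implies $D>3$. At the energy $E_S$ we have $c=1-\kappa y^2$, and Eq. (4) becomes

$$
\dot y^2=y^2R(y),\qquad R=\lambda^2+2\kappa my-\kappa(\kappa-4)y^2. \tag{8}
$$

Since $\kappa>9/2$, $R$ has one simple root of each sign. Both branches of the unstable manifold in $\Sigma$ thus turn at a root and return to the spherical state. On each, $y$ keeps its sign, and $|y|$ is comparable to $e^{-\lambda|t|}$ as $t\to\pm\infty$. We choose a branch $\Gamma$ on which

$$my\le0 .$$

The reduced space is singular only at states with all spins vertical. These are equilibria, so $\Gamma$ avoids them.

### B. Transversality and horseshoes

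The even variations belong to a system with one degree of freedom, where only multiples of the velocity decay at both ends. To prove that $\Gamma$ is a transverse homoclinic orbit, it remains to show that Eq. (5) has no nonzero solution with $\mathbf d=O(|y|)$ at both ends.

Let $\boldsymbol\Delta=\mathbf a-\mathbf b$ and define

$$
p=\mathbf d\cdot\mathbf e,\qquad q=\mathbf d\cdot\mathbf b,\qquad g=q+Dyp,\qquad k=\mathbf d\cdot(\boldsymbol\Delta\times\mathbf e).
$$

Equation (5) gives $\dot p=\mathbf d\cdot(\mathbf L\times\mathbf e)$ and $\dot q=-3Dy\,\mathbf d\cdot(\mathbf b\times\mathbf e)-Dp\dot y$. Hence

$$
\dot g=2Dyk. \tag{9}
$$

Next, use $\mathbf L\cdot\boldsymbol\Delta=\mathbf a\cdot\boldsymbol\Delta=1-c$ and $\dot{\boldsymbol\Delta}=3\,\mathbf a\times\mathbf b+D(u\mathbf a-v\mathbf b)\times\mathbf e$ to obtain

$$
\begin{aligned}
\dot{\mathbf d}\cdot(\boldsymbol\Delta\times\mathbf e)&=-(3m+Du)q+[(D-1)(1-c)-6Duy]\,p,\\
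\mathbf d\cdot(\dot{\boldsymbol\Delta}\times\mathbf e)&=(3u+Dv)q+D(u^2-v^2)p .
\end{aligned}
$$

Adding these, with $1-c=\kappa y^2$ and $q=g-Dyp$, we find

$$
\dot k=-3(D-1)yg+3\kappa(D-3)y^2p. \tag{10}
$$

Finally, since $\mathbf d\cdot\mathbf a=0$, we have the vector identity $\dot y\,\mathbf d=p\,\mathbf a\times\mathbf b+q\,\mathbf e\times\mathbf a$. Its scalar product with $\boldsymbol\Delta\times\mathbf e$ is

$$
\dot yk=\kappa y^2(u+v)p+y(3u-\kappa y)q=y(3u-\kappa y)g+\kappa(D-3)y^3p. \tag{11}
$$

Eliminating $p$ between Eqs. (10) and (11) yields

$$y\dot k-3\dot yk=y[(\kappa-6)y-9m]\,g .$$

By Eq. (9), this says $\frac{d}{dt}(\dot g/y^4)=2D[(\kappa-6)y-9m]\,g/y^3$. Put $f=g/y^4$ and use $\frac d{dt}(\dot y/y)=\frac12yR'(y)$. The result is

$$
\frac d{dt}\big(y^4\dot f\big)=y^4Wf,\qquad W=12D\big[(D-3)y^2-2my\big]. \tag{12}
$$

On $\Gamma$ we have $W>0$.

Suppose now that $\mathbf d=O(|y|)$. Since $|\boldsymbol\Delta|^2=2\kappa y^2$ and $q=-\mathbf d\cdot\boldsymbol\Delta$, both $g$ and $k$ are $O(y^2)$. Integrating Eq. (10) from either end gives $k=O(|y|^3)$. Equation (9) then gives $\dot g,g=O(y^4)$. Thus $f$ is bounded and $y^4\dot f\to0$ at both ends.

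Multiplying Eq. (12) by $f$ and integrating, we get

$$\int y^4(\dot f^2+Wf^2)\,dt=0 .$$

So $g=0$. Equations (9) and (10) give $k=p=0$, hence $q=0$ and $\mathbf d=0$. This proves transversality.

Permuting the axes gives three transverse loops. On $\Gamma$ we have $P=y(1,1,-2)$. By Eq. (7), the direction of $X$ at departure therefore equals the direction of $Y$ at return. The three directions make angles of $120^\circ$. The lemma of Appendix A now yields the following conclusion.

**Result 1.** *Assume Eq. (6). For every $E>E_S$ close enough to $E_S$, the reduced energy surface $H=E$ contains a hyperbolic invariant set. Its return map is conjugate to the shift on all sequences of three symbols in which consecutive symbols differ. The topological entropy at energy $E$ is at least*

$$
\frac{(1+o(1))\,\lambda\ln2}{\ln[1/(E-E_S)]}\qquad(E\downarrow E_S).
$$

The nucleus passes repeatedly near the spherical shape, and the symmetry axis of each excursion can be either of the two not just used. For the parameters of Ref. [2] ($\Omega=36$, $G_0=-0.035$ MeV, $b_2=-0.065$ MeV), $J=0.42$ MeV and $D=2.3425$ MeV. Equation (6) then holds for all $12\le n\le60$.

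## IV. THE DYNAMICAL PAULI EFFECT AND CHAOTIC MOTION

### A. Chaos created at the Pauli threshold

Let $\zeta_i$ be the horizontal part of $\mathbf s_i$, written as a complex number. Consider the surface

$$
\mathcal C=\{\mathbf s_3=\mathbf e,\ z_1=z_2,\ \zeta_1=-\zeta_2\}.
$$

On it $|S_3|=1$, so the third pair mode is completely blocked. Since $\mathbf L$ is vertical there, the spins rotate uniformly. Each circle in $\mathcal C$ is thus an equilibrium of the reduced flow, which we call the *Pauli-blocked state*.

This state exists only for $\nu\ge1/3$, that is, for $n\ge2\Omega/3$. At the threshold it shrinks to the point $O=(-\mathbf e,-\mathbf e,\mathbf e)$. Near $O$ on $\mathcal C$,

$$
M+1=\tfrac14|\zeta_1-\zeta_2|^2+O(|\zeta_1|^4). \tag{13}
$$

With $J=1$, Eq. (3) reads $\dot\zeta_i=i[z_i\sum_j\zeta_j-(M+Dz_i)\zeta_i]$. At $O$ the odd mode has frequency $1+D$. The even modes have frequencies $(1\pm i\sigma)/2$, where $\sigma^2=12D-4D^2-1$. We assume $\sigma^2>0$, which in general units means

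$$
\tfrac32-\sqrt2<D/J<\tfrac32+\sqrt2. \tag{14}
$$

As $\nu\downarrow1/3$, the reduced eigenvalues of the Pauli-blocked state tend to $\pm\sigma/2\pm i(D+\frac12)$. For $\nu$ slightly above $1/3$ it is therefore a saddle-focus.

*The loop at threshold.* The unstable manifold of $O$ lies in $\Sigma$. On it put $\xi=1+u$ and $\gamma=D(2-\frac32\xi)$. Equation (4) gives $1+c=\xi\gamma$ and

$$
\dot\xi^2=\xi^2Q(\xi),\qquad Q=\gamma(6-4\xi-\gamma)-1. \tag{15}
$$

We have $Q(0)=\sigma^2>0$ and $Q(1)=-(D/2-1)^2\le0$. The roots are simple, because the discriminant of $Q$ as a polynomial in $\gamma$ is $32(3-D)/(9D)>0$. So $\xi$ rises to the first root $\xi_1\le1$, which we take to happen at $t=0$, and then returns to zero. The function $\xi(t)$ is even.

Along this loop $\rho^2=1-u^2=\xi(2-\xi)>0$. Write the odd variation as $\psi=\delta(z_1-z_2)/\rho$ and $\chi=\rho\,\delta(\varphi_1-\varphi_2)$, so that $|\mathbf d|^2=\psi^2+\chi^2$.

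Equation (5) is the linearized equation of one spin in the prescribed field $\mathbf L(t)$. The second derivatives of that spin's Hamiltonian with respect to $\varphi\varphi$, $z\varphi$ and $zz$ are $w\rho^2$, $-\dot\rho/\rho$ and $w/\rho^2-D$, where $w\rho^2=\mathbf L\cdot\mathbf a-Mu$. Hence

$$
\dot\psi=-w\chi,\qquad \dot\chi=(w-D\rho^2)\psi,\qquad w=\frac{1+\gamma}{2-\xi}. \tag{16}
$$

As $t\to\pm\infty$ this system tends exponentially fast to a uniform rotation. The limits

$$F^u=\lim_{t\to-\infty}|\mathbf d|^2,\qquad F^s=\lim_{t\to+\infty}|\mathbf d|^2$$

therefore exist. They are positive quadratic forms in the initial value $\eta=(\psi,\chi)$ at $t=0$.

Equation (16) is invariant under $(t,\chi)\to(-t,-\chi)$, so $F^s(\psi,\chi)=F^u(\psi,-\chi)$. Consequently

$$
F^u-F^s=-4B\,\psi\chi \tag{17}
$$

for some number $B(D)$. Appendix B proves that $B$ is analytic on the interval (14) and that $B(1)\ne0$. Its zeros thus form a discrete set $Z$ with $1\notin Z$. For $D\notin Z$, the ellipses $F^u=1$ and $F^s=1$ cross transversally at four points.

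*Splitting above threshold.* We adapt the scattering argument of Ref. [8]. A small disc of $\mathcal C$ around $O$ is normally hyperbolic, with no exponential growth inside it. It therefore has four-dimensional $C^3$ manifolds $W^{u}$ and $W^{s}$, with $C^2$ asymptotic-phase maps $\Pi^{u,s}$ onto the disc [13]. These maps commute with the flow and preserve $H$ and $M$.

Both manifolds are invariant under $1\leftrightarrow2$. Along the loop their tangent spaces consist of the flow direction, the rotation direction and all odd variations.

Use $\zeta_1-\zeta_2$ as the coordinate on $\mathcal C$. The linearized flow on $T_O\mathcal C$ is a rotation, so the norm of $d\Pi^u(\mathbf d(t))$ is constant in time. Letting $t\to-\infty$ shows that $|d\Pi^u(\eta)|^2=F^u(\eta)$. The same argument applies to $\Pi^s$.

At the point $t=0$ of the loop, the flow and rotation directions are independent, because $\ddot\xi\ne0$. Take a four-dimensional slice transverse to both, with coordinates $(H,M,\eta)$. The manifolds $W^{u,s}$ meet it in graphs over $\eta$. On both graphs $H$ is the same function of $M$, namely the energy of the Pauli-blocked state. By Eq. (13),

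$$
M+1=\tfrac14F^{u,s}(\eta)+o(|\eta|^2),
$$

and this expansion may be differentiated once.

Fix $M=-1+\delta$ with $\delta>0$, and fix $H$ at the corresponding energy. The remaining $\eta$ plane is a Poincaré section of the reduced flow. After division by $2\sqrt\delta$, the unstable and stable curves of the saddle-focus in this plane converge in $C^1$ to the two ellipses. For small $\delta$ they therefore cross transversally.

Devaney's theorem [9] states that, in a Hamiltonian system with two degrees of freedom, a transverse homoclinic orbit to a saddle-focus implies hyperbolic horseshoes on any finite number of symbols in its energy surface. We conclude as follows.

**Result 2.** *Let $D/J$ satisfy Eq. (14) and lie outside a discrete set $Z$ that does not contain 1. Then there is $\nu_1>1/3$ such that, for all $\nu\in(1/3,\nu_1)$, the Pauli-blocked state is a saddle-focus with transverse homoclinic orbits. Its energy surface contains horseshoes, and $h_F(\nu)>0$.*

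The value $D/J=1$ means $U=0$. There the Pauli-free equations are linear and their flow is unitary, so

$$
h_B(\nu)=0<h_F(\nu)\qquad(U=0,\ \ 1/3<\nu<\nu_1).
$$

The inequality $h_B<h_F$ persists on an open set of parameters. Indeed, horseshoes persist, while the Pauli-free tangent flow grows at a rate $O(|U|)$, which forces $h_B=O(|U|)$.

### B. Chaos reduced at weak pairing

We now treat both models together, with $U>0$ and $\nu$ fixed. Put

$$\epsilon=\sqrt{J/U},\qquad I_i=z_i/\epsilon,\qquad \tau=\sqrt{JU}\,t,\qquad r=\rho(m).$$

The flow in the time $\tau$ is generated by

$$
K_\epsilon=-\tfrac12\sum_iI_i^2-\sum_{i<j}\rho(\epsilon I_i)\rho(\epsilon I_j)\cos(\varphi_i-\varphi_j). \tag{18}
$$

In the reduced variables $P_i=I_i-m/\epsilon$, and after a constant is dropped, $-K_\epsilon$ converges with all derivatives on compact sets to

$$
K^{(r)}=\tfrac12\sum_iP_i^2+r^2\sum_{i<j}\cos(\varphi_i-\varphi_j). \tag{19}
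$$

This is the three-rotor problem of Ref. [14] with the sign of the coupling reversed.

Let $h_*$ be the supremum over all energies of the topological entropy of the reduced flow of $K^{(1)}$. By scaling, the corresponding number for $K^{(r)}$ is $rh_*$. The Hessian of $K^{(1)}$ is bounded, so $h_*<\infty$.

To see that $h_*>0$, note that $P=\varphi=0$ is a saddle with $\lambda=\sqrt3$. Its quadratic part is $2X\cdot Y$, where $X,Y=\frac12(P\pm\sqrt3\varphi)$. On $\varphi_1=\varphi_2$, the angle $\theta=\varphi_1-\varphi_3$ obeys $\ddot\theta=3\sin\theta$. This gives a loop with $\dot\theta>0$, along which $P$ is a positive multiple of $(1,1,-2)$. The odd variation obeys $\ddot x=(2+\cos\theta)x$, which has no nonzero solution decaying at both ends. Appendix A therefore applies.

*Lower bound.* We use the flow version of Katok's theorem [10,11], which allows equilibria. For a smooth flow, a compactly supported ergodic measure of positive entropy with only one zero Lyapunov exponent is approximated in entropy by hyperbolic horseshoes.

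Take an ergodic measure $\mu$ of the reduced flow of $K=K^{(r)}$ with positive entropy close to $rh_*$. It lives on a level $K=e$, which may be critical. By Ruelle's inequality and symplecticity its exponents are $\pm\lambda_\mu,0,0$, with $\lambda_\mu>0$.

Add $-(K-e)\nabla K$ to the vector field, and cut the field off far from this level. The flow on the level is unchanged, and so are the exponents $\pm\lambda_\mu,0$ tangent to it. The fourth exponent becomes the mean divergence, $-\int|\nabla K|^2d\mu<0$. The theorem now provides horseshoes of nearly the same entropy.

These horseshoes lie in the regular part of $K=e$, because $|K-e|$ strictly decreases along nonstationary orbits off that level. They are thus horseshoes of $K$ within its energy surface. They persist for $K_\epsilon$, with a time change that tends to 1 as $\epsilon\to0$. Hence the entropy of $K_\epsilon$ has lower limit at least $rh_*$.

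*Upper bound.* The convergence to Eq. (19) holds only where all $z_i-m$ are $O(\epsilon)$. Appendix C controls the rest of phase space and shows that the upper limit is at most $rh_*$.

For fermions $r^2=4\nu(1-\nu)$, and for the Pauli-free model $r^2=4\nu$. Returning to the time $t$, we obtain our last conclusion.

**Result 3.** *There is a number $0<h_*<\infty$, independent of all parameters, such that for each fixed $\nu\in(0,1)$, as $J/U\downarrow0$,*

$$
h_F=(2h_*+o(1))\sqrt{JU\nu(1-\nu)},\qquad h_B=(2h_*+o(1))\sqrt{JU\nu}.
$$

*In particular,*

$$
\frac{h_F}{h_B}\longrightarrow\sqrt{1-\frac n{2\Omega}}<1 .
$$

In this limit $h_F$ does increase from $n=2\Omega/3$ to mid-shell, in line with the trend seen in Ref. [2]. However, the Pauli-free entropy increases faster. Growth of chaos with $n$ is therefore not by itself evidence of Pauli enhancement.

One could define the bosonic reference model differently, with $U$ shifted by $O(J)$. That would leave Result 3 unchanged, but it would move the coupling at which the reference model is linear.

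## V. SUMMARY

We have proved that the semiquantal Sp(6) model is chaotic throughout the region $4\nu(1-\nu)D>3J>0$. We have also shown that the Pauli effect acts in both directions. Just above $n=2\Omega/3$, the blocked state is a saddle-focus that produces chaos where the Pauli-free model has none. At weak pairing, the Pauli factors weaken the pair transfer and reduce the entropy by $\sqrt{1-n/2\Omega}$ at every filling.

These statements concern the topological entropy of the semiquantal flow. They do not show that chaotic orbits occupy positive volume, and they do not address level statistics. The width of the filling interval in Result 2 is not estimated. It also remains open whether the entropy is positive at every filling for every nonzero $J$ and $D$.

## APPENDIX A: HORSESHOES NEAR A SADDLE WITH EQUAL EIGENVALUES

The following is a case of the shadowing principle of Refs. [6,7]. We prove the version we need.

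**Lemma.** *Let a smooth Hamiltonian system with two degrees of freedom have an equilibrium of energy 0. Suppose its linear part is $\dot X=\lambda X$, $\dot Y=-\lambda Y$, with $X,Y\in\mathbb R^2$, and its quadratic Hamiltonian is $CX\cdot Y$ with $C\ne0$. Suppose three transverse homoclinic orbits leave along $X\propto\omega_j$ and return along $Y\propto\omega_j$, with positive factors, where the $\omega_j$ are unit vectors at $120^\circ$.*

*Then, for small $E$ with $CE<0$, the level $H=E$ contains a hyperbolic set coded by all sequences with $j_{l+1}\ne j_l$. Its return times are $\lambda^{-1}\ln(1/|E|)+O(1)$.*

*Proof.* No eigenvalue is the sum of a positive and a negative eigenvalue. By Belitskii's theorem [15], the flow is then linear in $C^1$ coordinates tangent to the given ones. In these coordinates $H$ is $C^1$ and $H(0,Y)=0$.

By invariance, $\partial_XH(0,Y)$ is homogeneous of degree one. It also equals $CY+o(|Y|)$, so it equals $CY$. Likewise $\partial_YH(X,0)=CX$.

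Fix a small $\delta$. Consider an orbit that enters at $Y=\delta\omega$ and leaves after time $T$ at $X=\delta\omega'$, where $\omega,\omega'$ are unit vectors. With $s=e^{-\lambda T}$, its energy is

$$
\mathcal E=H(\delta s\omega',\delta\omega)=H(\delta\omega',\delta s\omega).
$$

As $s\to0$ we have $\partial_s\mathcal E\to C\delta^2\omega\cdot\omega'$. The first expression shows that $\partial_{\omega'}\mathcal E=O(s)$, and the second that $\partial_\omega\mathcal E=O(s)$.

Let $\omega$ be near $\omega_i$ and $\omega'$ near $\omega_j$ with $i\neq j$, so that $\omega\cdot\omega'$ is near $-\frac12$. Then $\mathcal E=E$ has a unique small solution

$$s=\frac{(1+o(1))E}{C\delta^2\,\omega\cdot\omega'}>0,$$

whose angular derivatives are $O(E)$.

On $H=E$, use the coordinates $(\omega,\alpha=X\cdot\omega^\perp)$ on the entrance section and $(\omega',\beta=Y\cdot\omega'^\perp)$ on the exit section. For the passage just found, $\alpha(\omega,\omega')$ and $\beta(\omega,\omega')$ are $O(E)$ in $C^1$.

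At $E=0$, the unstable curve is $\beta=0$ and the stable curve is $\alpha=0$. Transversality of loop $j$ thus means $\partial\alpha/\partial\omega'\ne0$ for the map along that loop. This map can therefore be written as

$$(\omega',\omega)=G_j(\beta,\alpha;E),\qquad G_j(0,0;0)=(\omega_j,\omega_j),$$

with bounded derivatives in $(\beta,\alpha)$.

An orbit with itinerary $(j_l)$ is a solution of

$$
(\omega'_{(l)},\omega_{(l)})=G_{j_l}\big(\beta(\omega_{(l-1)},\omega'_{(l)}),\ \alpha(\omega_{(l)},\omega'_{(l+1)});\,E\big),\qquad l\in\mathbb Z .
$$

The right side is a contraction, with constant $O(E)$, on a small ball in the supremum norm. There is thus exactly one solution for each itinerary, and its dependence on distant symbols decays exponentially. The same estimate for the linearized equations gives hyperbolicity. The formula for $s$ gives the return times. ∎

The shift has entropy $\ln2$. Dividing by the largest return time gives the bound in Result 1.

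## APPENDIX B: NONVANISHING OF THE SPLITTING COEFFICIENT

For $t<0$ we have $d/dt=\sqrt Q\,\vartheta$, where $\vartheta=\xi\,d/d\xi$. Equation (16) has a regular singular point at $\xi=0$, with exponents $\pm i(D+\frac12)/\sigma$. It therefore has a complex solution

$$
(\psi,\chi)=\xi^{i(D+1/2)/\sigma}\big[(1,-i)+O(\xi)\big],
$$

where the bracket is a convergent power series in $\xi$ that is analytic in $D$.

The real and imaginary parts of this solution become orthonormal as $t\to-\infty$. If $N$ is the matrix with these two columns at $t=0$, then $|\det N|=1$ and $F^u$ has matrix $(NN^T)^{-1}$. Comparison with Eq. (17) gives

$$B=\mathrm{Re}(\psi\bar\chi)\big|_{t=0}.$$

Since $\xi_1$ is a simple root, $B$ is analytic in $D$.

Let $\Phi=|\psi|^2$. Then $\dot\Phi(0)=-2wB$. Near $\xi=0$, $\Phi$ is a power series $\sum_l\Phi_l\xi^l$ with $\Phi_0=1$.

Now take $D=1$. Then $w=\frac32$, and Eqs. (15) and (16) become

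$$
Q=7-11\xi+\tfrac{15}4\xi^2,\qquad \ddot\psi+V\psi=0,\qquad V=\tfrac94-3\xi+\tfrac32\xi^2 .
$$

The roots of $Q$ are $\xi_1=14/15$ and $2$. As a sum of squares of real solutions, $\Phi$ satisfies $\dddot\Phi+4V\dot\Phi+2\dot V\Phi=0$, that is,

$$
\vartheta\big[Q\vartheta^2\Phi+\tfrac12(\vartheta Q)\vartheta\Phi\big]+4V\vartheta\Phi+2(\vartheta V)\Phi=0. \tag{B1}
$$

Suppose $B=0$. Then $\Phi(t)$ and $\Phi(-t)$ solve the same third-order equation with the same initial data, so $\Phi$ is even in $t$. It is therefore analytic in $\xi$ at $\xi_1$. The only finite singular points of Eq. (B1) are $0$, $\xi_1$ and $2$. Hence the series for $\Phi$ converges for $|\xi|<2$.

On the other hand, Eq. (B1) gives the recurrence

$$
l(7l^2+9)\Phi_l=(l-\tfrac12)\big[11l(l-1)+12\big]\Phi_{l-1}-(l-1)\big[\tfrac{15}4l(l-2)+6\big]\Phi_{l-2}.
$$

The first three ratios $\Phi_l/\Phi_{l-1}$ are $3/8$, $35/74$ and $178/315$. The last of these exceeds $5/9$. If $l\ge4$ and $\Phi_{l-1}/\Phi_{l-2}\ge5/9$, the recurrence implies

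$$
l(7l^2+9)\Big(\frac{\Phi_l}{\Phi_{l-1}}-\frac59\Big)\ge\frac{13}{36}l^3+\frac{15}4l^2-\frac{59}5l+\frac{24}5>0 .
$$

By induction all later ratios exceed $5/9$. The radius of convergence is thus at most $9/5$, a contradiction. Therefore $B(1)\ne0$.

## APPENDIX C: UPPER BOUND ON THE ENTROPY

**Uniform smoothness.** Give the phase space of each mode in Eq. (18) the metric $dI^2/G+G\,d\varphi^2$. Here $G$ is a fixed smooth function of the distance $\ell$ in $I$ to the nearest pole. It equals $2\ell$ for $\ell\le\frac14$, is positive for $\ell>0$, and equals 1 for $\ell\ge1$.

The surface is then a cylinder with a cap of fixed shape at each pole. Its local geometry is bounded independently of $\epsilon$, and rotations in $\varphi$ are isometries.

For bounded $z$, the functions $\rho(\epsilon I)e^{i\varphi}$ have uniformly bounded derivatives of every order. Within a bounded distance of a pole they tend to zero with all derivatives. Outside the caps their $I$ derivatives tend to zero.

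Near any point, pass to the frame in which each mode rotates with the frequency $-I_i$ of that point. In this frame the vector field has uniformly bounded spatial derivatives, and the large frequencies appear only in time-dependent phases. Thus the time-$T$ maps have $C^k$ bounds independent of $\epsilon$. Their first derivatives are at most $A^T$ for $T\ge1$, with $A$ fixed.

**Reduction to a fixed scale.** We use Yomdin's estimate [12], which is local. For a $C^k$ map $f$ in dimension $d$, the set of points whose orbits remain $\delta$-close to a given orbit has entropy at most

$$(d/k)\ln^+\|Df\|+C_{k,d}.$$

This holds for all $\delta$ below a bound that depends only on the $C^k$ norm of $f$ in uniform charts.

Apply it to the time-$T$ map. Given $\eta>0$, choose $k$, then $T$, then $\delta$. The local entropy per unit time is then below $\eta$, uniformly in $\epsilon$. Bowen's inequality [16] gives

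$$
h(K_\epsilon)\le h(K_\epsilon,\delta)+\eta. \tag{C1}
$$

Here $h(K_\epsilon,\delta)$ is the growth rate in $T$ of the number of sets needed to cover $M=3m$, when each set must keep diameter at most $\delta$ up to time $T$.

**Local limits.** Take any sequence $\epsilon\to0$ and any base points on $M=3m$. Along a subsequence, all of the following converge, possibly to infinity: the values $z_i$ and $\varphi_i$, the differences $I_i-I_j$, and the distances to the poles. Let $r_i$ be the limit of $\rho(z_i)$.

Write $i\sim j$ if $I_i-I_j$ stays bounded. For each equivalence class, use a frame rotating with the frequency of one of its members, and let $P_i$ be the action measured from that member's base value.

Couplings between different classes oscillate with diverging frequency. By integration by parts and Gronwall's inequality, the solutions converge, uniformly on bounded sets and bounded time intervals, to those of

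$$
-\tfrac12\sum_iP_i^2-\sum_{i<j,\ i\sim j}r_ir_j\cos(\varphi_i-\varphi_j).
$$

There are two cases.

- If all three modes are equivalent, then every $z_i$ tends to $m$. The limit is Eq. (19), with reversed time, together with the free motion of the mean phase.
- Otherwise the limit consists of free rotations and at most one pendulum, and has zero entropy.

In both cases every bounded set lies in a compact invariant set of entropy at most $rh_*$.

Put $a=rh_*+\eta$. For some $T\ge1$, the ball of radius $2\delta$ about the limiting base point can be covered by at most $e^{aT}$ sets that keep diameter below $\delta/2$ up to time $T$. By uniform convergence, the same holds with diameter $\delta$ for all sufficiently late terms of the subsequence.

**Conclusion.** It follows that there is a $T_0$ with the following property for all small $\epsilon$. Every subset of $M=3m$ of diameter at most $\delta$ splits, for some $T\in[1,T_0]$, into at most $e^{aT}$ pieces that keep diameter at most $\delta$ up to time $T$. Indeed, a sequence of counterexamples with $T_0\to\infty$ and $\epsilon\to0$ would contradict the preceding paragraph.

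Apply this property again to the time-$T$ image of each piece, and continue. By induction, at most $e^{a(\tau+T_0)}$ pieces of each initial set suffice up to time $\tau$. Hence $h(K_\epsilon,\delta)\le a$, and Eq. (C1) gives $h(K_\epsilon)\le rh_*+2\eta$ for all small $\epsilon$. Since $\eta$ is arbitrary, the upper bound follows.
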